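\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,mathrsfs,enumitem}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{settingN}{Setting (N)}
\newtheorem*{settingF}{Setting (F)}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\newcommand{\Ebar}{\overline{E}}
\newcommand{\Hbar}{\overline{H}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\Lbar}{\overline{L}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\Nbar}{\overline{N}}
\newcommand{\Tbar}{\overline{T}}
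\newcommand{\hd}{\widehat{\delta}}
\newcommand{\hl}{\widehat{\lambda}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sB}{\mathscr{B}}

\title[Sharp height growth of rational self-maps]{Sharp height growth of rational self-maps and a gap in zero entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37P15, 11G50, 14G40, 14E05}
\keywords{Height growth, degree growth, zero entropy, Albanese variety, Ptolemy inequality}

\begin{document}

\begin{abstract}
Consider a dominant rational self-map $f$ of a $d$-dimensional normal projective variety $X$, defined over a number field or the function field of a curve, and an ample height $h\geq1$. When $\lambda_1(f)=1$, Hu and Song bounded the heights along orbits by $O(n^{2d})$. We prove that
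\[
h(f^n(P))\leq C\deg(f^n)\,h(P)+C\Bigl(\sum_{j=1}^n\sqrt{\deg(f^j)}\Bigr)^2 .
\]
The last term can be replaced by $C\sum_{j\leq n}\deg(f^j)$ if $X$ is smooth with trivial Albanese variety. In characteristic zero it can be replaced by $Cn^{2d-1}$, unless $X$ is geometrically birational to an abelian variety isogenous to a power of an elliptic curve. All three bounds are attained in every dimension. For arbitrary $f$, we also determine, up to constants, the supremum of $h(f^n(P))$ over points of bounded height, and we bound the heights of iterated subvarieties.
\end{abstract}

\maketitle

\section{Introduction}

Two kinds of ground field are treated in parallel.

\begin{settingN}
The field $K$ is a number field.
\end{settingN}

\begin{settingF}
The field $K$ is the function field of a smooth projective curve $B$ over an algebraically closed field, of any characteristic.
\end{settingF}

In both, $X$ is a normal projective $K$-variety of dimension $d\geq1$, and $f\colon X\dashrightarrow X$ is a dominant rational map. Choose an ample line bundle $H$ and an associated Weil height $h\geq1$. We write $\delta_k(n)\coloneqq\deg_{k,H}(f^n)$ for the $k$-th degree of $f^n$, and $\lambda_k=\lambda_k(f)\coloneqq\lim_n\delta_k(n)^{1/n}$ for the dynamical degrees. The points whose forward orbit is defined form the set $X_f(\Kbar)$.

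Following work of Silverman \cite{Sil14} and Kawaguchi--Silverman \cite{KS16}, Matsuzawa \cite{Mat20} proved the bound $h(f^n(P))\leq C_\epsilon(\lambda_1+\epsilon)^nh(P)$ on smooth varieties, and Xie removed the smoothness assumption (see \cite[Theorem~1.1]{HS26}). Building on the Hodge--Lorentz method of Hu--Jiang \cite{HJ26} and Hu \cite{Hu26}, Hu and Song recently reduced the loss to a power of $n$.

\begin{theorem}[{\cite[Theorem~1.2]{HS26}}]\label{thm:HS}
In either setting there is $C>0$ such that, for $P\in X_f(\Kbar)$ and $n\geq1$,
\[
h(f^n(P))\leq C\,h(P)\begin{cases}n^{2(s-1)}\lambda_1^n,&\lambda_1>1,\\ n^{2d},&\lambda_1=1,\end{cases}
\]
where $s\leq d$ is the largest index with $\lambda_s=\lambda_1^s$.
\end{theorem}

The zero-entropy case $\lambda_1=1$ is our main concern. Here Theorem~\ref{thm:HS} gives the same bound for all maps of a given dimension. Silverman \cite{Sil14} observed that heights can then grow faster than degrees. Our main theorem says how much faster, and shows that the exponent $2d$ is needed only on very special varieties.

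\begin{theorem}\label{thm:main}
In either setting, suppose that $\lambda_1(f)=1$. There is $C>0$ such that
\begin{equation}\label{eq:main}
h(f^n(P))\leq C\bigl(\delta_1(n)\,h(P)+R_n\bigr)
\end{equation}
for all $P\in X_f(\Kbar)$ and $n\geq1$, where $R_n$ can be chosen as follows.
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item In all cases, $R_n=\bigl(\sum_{j=1}^n\sqrt{\delta_1(j)}\bigr)^2$.
\item If $X$ is smooth and its Albanese variety is trivial, $R_n=\sum_{j=1}^n\delta_1(j)$.
\item If $K$ has characteristic zero and $X_{\Kbar}$ is not birational to an abelian variety isogenous to the $d$-th power of an elliptic curve, $R_n=n^{2d-1}$.
\end{enumerate}
For each of the three cases and each $d\geq1$, there is an example over $\bQ$ with a point $P$ such that $h(f^n(P))\asymp R_n$.
\end{theorem}

Thus, if $\delta_1(n)=O(n^\ell)$, heights along orbits are $O(n^{\ell+2})$, and they are $O(n^{\ell+1})$ in case (2). Hu \cite[Theorem~1.1]{Hu26} showed that $\ell=2d-2$ is always admissible. So (1) already replaces $n^{2d}h(P)$ in Theorem~\ref{thm:HS} by $n^{2d-2}h(P)+n^{2d}$. The exponent $2d$ had appeared for abelian varieties in work of Hu and Ingram (see \cite[\S1]{HS26}). By (3), in characteristic zero it is attained on no other birational type.

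The proof passes through the arithmetic degrees $\hd_k(n)\coloneqq\widehat{\deg}_{k,\Hbar}(f^n)$ studied in \cite{DGHLS22,Song26,HS26}. In Setting (F), these are the degrees of $f^n$ on a model over $B$. From now on $H$, its arithmetic extension $\Hbar$, and $h$ are the ones fixed in \S\ref{subsec:classes}. This choice affects only the constant in Theorem~\ref{thm:main}.

The next two results hold for all values of $\lambda_1$. The first identifies the best uniform height bound for each individual map.

\begin{theorem}\label{thm:exact}
In either setting there is $\tau_0>0$ such that, uniformly in $n\geq1$ and $\tau\geq\tau_0$,
\[
\sup\bigl\{h(f^n(P)):P\in X_f(\Kbar),\ h(P)\leq\tau\bigr\}\asymp\tau\,\delta_1(n)+\hd_1(n).
\]
\end{theorem}

The second concerns subvarieties, for which Song \cite{Song26} bounded the exponential rate of height growth. We write $I(f^n)$ for the indeterminacy locus of $f^n$, and $f^n_*V$ for the image of $V$ as a cycle.

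\begin{theorem}\label{thm:subvarieties}
In either setting, let $1\leq k\leq d$ and $n\geq1$. Every $(k-1)$-dimensional subvariety $V\subset X_{\Kbar}$ not contained in $I(f^n)$ satisfies
\[
h(f^n_*V)\leq\binom dk\delta_k(n)\,h(V)+\binom d{k-1}\hd_k(n)\deg V.
\]
Moreover, $\hd_k(n)\asymp\delta_k(n)$ if $\lambda_k>\lambda_{k-1}$, and $\hd_k(n)\asymp\delta_{k-1}(n)$ if $\lambda_k<\lambda_{k-1}$.
\end{theorem}

Taking $k=1$ shows that \eqref{eq:main} holds with $R_n=0$ when $\lambda_1>1$. Combined with \cite[Theorem~1.1]{Hu26}, this recovers the first case of Theorem~\ref{thm:HS}. When $\lambda_k=\lambda_{k-1}$, Proposition~\ref{prop:recursion} bounds $\hd_k$ recursively by geometric degrees.

The Ptolemy inequality was brought into this subject in \cite{HJ26,Hu26}. We apply it with the class of a fiber over the base as one of the four vectors. It then becomes a triangle inequality, which shows that $\hd_1(n)^{1/2}$ increases by $O(\delta_1(n)^{1/2})$ at each step. When the Albanese variety is trivial, a local estimate shows that $\hd_1(n)$ itself increases by $O(\delta_1(n))$. Both recursions are proved in \S\ref{sec:comparison}. In \S\ref{sec:gap} we apply a relative form of the second one to the Albanese map of an \'etale cover, which leads to the exponent $2d-1$. We pass from arithmetic degrees to heights in \S\ref{sec:proofs}. Remark~\ref{rmk:open} lists what we do not prove.

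\subsection*{Notation and terminology}
Varieties are geometrically integral. We write $a\lesssim b$ for $a\leq Cb$, and $a\asymp b$ for $a\lesssim b\lesssim a$. Constants may depend on $X$, $f$ and fixed auxiliary choices, but never on $n$, $P$, $V$ or $\tau$. For a smooth complex projective variety $Z$, we put $q(Z)\coloneqq h^0(Z,\Omega^1_Z)$.

\section{Arithmetic intersections and arithmetic degrees}

\subsection{Arithmetic classes}\label{subsec:classes}

Let $Z$ be a projective $K$-variety of dimension $m$. A \emph{class} $\Lbar$ on $Z$ is a Hermitian $\bQ$-line bundle on a projective model over $\cO_K$ in Setting (N), and a $\bQ$-line bundle on a projective model over $B$ in Setting (F). Its generic fiber is denoted by $L$. Classes are compared on a common model. Intersection numbers computed over a finite extension $K'$ are divided by $[K':K]$. We write $\Lbar\preceq\Mbar$ if $\Mbar-\Lbar$ is pseudo-effective. A section is \emph{small} if its norm is at most $1$ at every place.

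Let $\Ebar$ be the pullback of a class of degree one on the base. We take a closed fiber in Setting (F), and the trivial bundle with a constant metric $\|1\|<1$ in Setting (N). It is nef, and $(\Ebar\cdot\Lbar_1\cdots\Lbar_m)=(L_1\cdots L_m)$. We use four standard facts.

\begin{enumerate}[label=\textnormal{(I\arabic*)}]
\item\label{I1} Nef classes are pseudo-effective. Intersection with $m$ nef classes is monotone for $\preceq$. Surjective pullback preserves nefness and $\preceq$. See \cite[Lemmas~2.1 and~3.3]{HS26}.
\item\label{I2} Intersection with $m-1$ fixed nef classes is a bilinear form of positive index at most one. In Setting (N) this comes from the Hodge index theorem of Yuan--Zhang \cite{YZ17}; see \cite[Corollary~2.3]{HS26}. For ordinary intersection numbers, and hence in Setting (F), see \cite[Proposition~2.2]{Hu26}.
\item\label{I3} If $\Lbar,\Mbar$ are nef and $(\Lbar^{m+1})>(m+1)(\Lbar^m\cdot\Mbar)$, then $\Lbar-\Mbar$ is big (Siu, Yuan \cite{Yuan08}). A multiple of it then has a nonzero small section, so $h_{\Lbar}\geq h_{\Mbar}$ on a dense open subset.
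\item\label{I4} For a nonzero section $s$ of $L$, one has \cite[Th\'eor\`eme~4.1]{CLT09}
\[
(\Lbar\cdot\Mbar_1\cdots\Mbar_m)=(\Mbar_1\cdots\Mbar_m\cdot\dv s)-\sum_v\int_{Z_v^{\mathrm{an}}}\log\|s\|_v\,c_1(\Mbar_1)_v\cdots c_1(\Mbar_m)_v.
\]
\end{enumerate}

Fix a finite, generically \'etale morphism $p\colon X\to\bP^d$, for instance a general linear projection. Set
\[
H\coloneqq p^*\cO(1),\qquad \Hbar\coloneqq p^*\overline{\cO(1)}+\Ebar,
\]
where $\overline{\cO(1)}$ is the standard model, with Fubini--Study metrics in Setting (N). The class $\Hbar$ is nef and big. For a subvariety $V$ of dimension $m$, put $\deg V\coloneqq(H^m\cdot V)$ and $h(V)\coloneqq(\Hbar^{m+1}\cdot V)$, and extend linearly to cycles. On points, $h\geq1$ is a Weil height.

\subsection{Orbit spaces}

Let $Y_N$ be the normalized closure of the graph of $(f,\dots,f^N)$, with projections $\pi_0,\dots,\pi_N$ to $X$. Put $\Hbar_j\coloneqq\pi_j^*\Hbar$. Products of these classes do not depend on $N$, and
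\[
\delta_k(n)=(H_n^k\cdot H_0^{d-k}),\qquad \hd_k(n)=(\Hbar_n^k\cdot\Hbar_0^{d+1-k}).
\]
Forgetting the first coordinate gives the \emph{shift} $Y_{N+1}\to Y_N$, of degree $\lambda_d$. So raising all indices by one multiplies an intersection number by $\lambda_d$. There is also $C\geq1$ with
\begin{equation}\label{eq:adjacent}
C^{-1}\Hbar_j\preceq\Hbar_{j+1}\preceq C\Hbar_j\qquad(j\geq0).
\end{equation}
For $j=0$ this follows from \ref{I3}, and the other cases follow by pullback; compare \cite[Lemmas~3.5 and~3.6]{HS26}.

The same argument compares any two nef and big classes. Hence the orders of growth of $\delta_k$ and $\hd_k$ do not depend on the polarization, the birational model, or a finite extension of $K$. By \eqref{eq:adjacent}, a bound $O(n^\ell)$ for either sequence can be checked on an iterate of $f$. Since $\Hbar-\Ebar$ is nef,
\begin{equation}\label{eq:lower}
\hd_k(n)\geq\max\{\delta_k(n),\delta_{k-1}(n)\}\qquad(1\leq k\leq d).
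\end{equation}

The limits $\hl_k\coloneqq\lim_n\hd_k(n)^{1/n}$ are given by
\begin{equation}\label{eq:song}
\hl_0=1,\qquad\hl_k=\max\{\lambda_k,\lambda_{k-1}\}\quad(1\leq k\leq d),\qquad\hl_{d+1}=\lambda_d.
\end{equation}
This is \cite[Theorem~1.5]{Song26} in Setting (N) and \cite[Theorem~1.3]{Tru20} in Setting (F). For $1\leq k\leq d$, \cite[Theorem~1.4]{HS26} and \cite[Theorem~1.5]{Hu26} give, in the respective settings,
\begin{equation}\label{eq:break}
\hl_k^2>\hl_{k-1}\hl_{k+1}\quad\Longrightarrow\quad\hd_k(n)\asymp\hl_k^n.
\end{equation}
Recall also that $(\lambda_k)_k$ is log-concave and that $\delta_k(n)\gtrsim\lambda_k^n$; see \cite[\S1]{Hu26}. If $\lambda_1=1$, then all $\lambda_k$ and $\hl_k$ equal $1$, and $f$ is birational.

\subsection{The Ptolemy inequality}

\begin{lemma}[{\cite[Theorem~2.10(2)]{HJ26}, \cite[Lemma~2.3]{Hu26}}]\label{lem:ptolemy}
Let $\sB$ be a symmetric bilinear form of positive index at most one. Let $v_1,\dots,v_4$ be vectors with $\sB(v_i,v_j)\geq0$ for all $i,j$. Then
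\[
\sqrt{\sB(v_1,v_2)\sB(v_3,v_4)}\leq\sqrt{\sB(v_1,v_3)\sB(v_2,v_4)}+\sqrt{\sB(v_1,v_4)\sB(v_2,v_3)}.
\]
\end{lemma}

Taking $v_1=v_2$ gives a reverse Khovanskii--Teissier inequality:
\begin{equation}\label{eq:rKT}
\sB(v_1,v_1)\sB(v_3,v_4)\leq4\sB(v_1,v_3)\sB(v_1,v_4).
\end{equation}

We shall need Hu's degree bound after cutting by an invariant class. The proof below is his temporal estimate and maximum principle \cite{Hu26}, written for an abstract multilinear form.

\begin{lemma}\label{lem:hu}
Let $r\geq1$, and let $Q$ be a symmetric $r$-linear form on the real vector space with basis $\eta_0,\eta_1,\dots$. Put $a_k(n)\coloneqq Q(\eta_0^{r-k}\eta_n^k)$. Assume the following.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item The values of $Q$ on basis vectors are positive. They are unchanged when all indices are raised by one, and change by a uniformly bounded factor when one index changes by one.
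\item Fixing $r-2$ basis vectors leaves a form of positive index at most one.
\item $a_k(n)\leq e^{o(n)}$ for each $k$.
\end{enumerate}
Then $a_1(n)\lesssim n^{2r-2}$.
\end{lemma}

\begin{proof}
Fix $0<k<r$ and $n\geq1$. Put $b_{i,j}\coloneqq Q(\eta_0^{r-k-i}\eta_1^i\eta_n^{k-j}\eta_{n+1}^j)$, so that $b_{i,j}\asymp a_k(n)$. For $i<r-k$ and $j<k$, fix the factors $\eta_0^{r-k-i-1}\eta_1^i\eta_n^{k-j-1}\eta_{n+1}^j$ and apply Lemma~\ref{lem:ptolemy} to $\eta_0,\eta_n,\eta_1,\eta_{n+1}$. This gives
\[
\sqrt{b_{i,j}b_{i+1,j+1}}\leq\sqrt{b_{i+1,j}b_{i,j+1}}+C\sqrt{a_{k-1}(n)a_{k+1}(n)}.
\]
Divide by the first term on the right, take logarithms, and sum over $i,j$. With $u_{k,n}\coloneqq\log(a_k(n)/a_0(0))$, the sum telescopes to
\begin{equation}\label{eq:temporal}
2u_{k,n}-u_{k,n-1}-u_{k,n+1}\leq C_0\exp\bigl(-\tfrac12(2u_{k,n}-u_{k-1,n}-u_{k+1,n})\bigr).
\end{equation}

Choose $c>0$ with $C_0e^{-c}<2$. For $\epsilon>0$, put $w_{k,n}\coloneqq k(r-k)(2\log(n+1)+c)+\epsilon n$. Suppose that $u-w$ is positive somewhere. By (iii), it attains its maximum at some $(k,n)$. Since $u$ vanishes for $k=0$, for $k=r$ and for $n=0$, we have $0<k<r$ and $n\geq1$. At this point, both second differences in \eqref{eq:temporal} are at least those of $w$. So the left side is at least $2(n+1)^{-2}$, and the right side is at most $C_0e^{-c}(n+1)^{-2}$. This is a contradiction. Hence $u\leq w$, and we let $\epsilon\to0$.
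\end{proof}

\section{Comparison of arithmetic and geometric degrees}\label{sec:comparison}

\subsection{Arbitrary varieties}

\begin{proposition}\label{prop:recursion}
There is $C>0$ such that, for $1\leq k\leq d$ and $n\geq1$,
\[
\sqrt{\frac{\hd_k(n)}{\delta_{k-1}(n)}}\leq\sqrt{\frac{\hd_k(n-1)}{\delta_{k-1}(n-1)}}+C\,\frac{\sqrt{\hd_{k-1}(n)\,\delta_k(n)}}{\delta_{k-1}(n)}.
\]
In particular, $\hd_1(n)\lesssim\bigl(\sum_{j=1}^n\sqrt{\delta_1(j)}\bigr)^2$.
\end{proposition}

\begin{proof}
We replace $\Hbar_0$ by $\Hbar_1$ one factor at a time. For $0\leq i\leq d+1-k$, put
\[
u_i\coloneqq(\Hbar_n^k\cdot\Hbar_0^{d+1-k-i}\cdot\Hbar_1^i),\qquad
w_i\coloneqq(\Ebar\cdot\Hbar_n^{k-1}\cdot\Hbar_0^{d+1-k-i}\cdot\Hbar_1^i).
\]
For $i\leq d-k$, let $\sB$ be intersection with $\Hbar_n^{k-1}\cdot\Hbar_0^{d-k-i}\cdot\Hbar_1^i$. By \ref{I1} and \ref{I2}, Lemma~\ref{lem:ptolemy} applies to $\Hbar_n,\Hbar_0,\Hbar_1,\Ebar$. It gives
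\[
\sqrt{u_iw_{i+1}}\leq\sqrt{u_{i+1}w_i}+\sqrt{\sB(\Hbar_n,\Ebar)\,\sB(\Hbar_0,\Hbar_1)}.
\]
By \eqref{eq:adjacent}, we have $w_i\asymp\delta_{k-1}(n)$, $\sB(\Hbar_n,\Ebar)\asymp\delta_k(n)$ and $\sB(\Hbar_0,\Hbar_1)\asymp\hd_{k-1}(n)$. Divide by $\sqrt{w_iw_{i+1}}$ and sum over $i$. The recursion follows, because
\[
\frac{u_0}{w_0}=\frac{\hd_k(n)}{\delta_{k-1}(n)},\qquad
\frac{u_{d+1-k}}{w_{d+1-k}}=\frac{\lambda_d\,\hd_k(n-1)}{\lambda_d\,\delta_{k-1}(n-1)}.
\]
The sequences $\delta_0$ and $\hd_0$ are constant. Summing the case $k=1$ over $n$ therefore gives the last assertion.
\end{proof}

\begin{proposition}\label{prop:nonneutral}
If $\lambda_k>\lambda_{k-1}$, then $\hd_k(n)\asymp\delta_k(n)$. If $\lambda_k<\lambda_{k-1}$, then $\hd_k(n)\asymp\delta_{k-1}(n)$.
\end{proposition}

\begin{proof}
The lower bounds are \eqref{eq:lower}. For $1\leq j\leq d$, let $\sB$ be intersection with $\Hbar_n^{j-1}\cdot\Hbar_0^{d-j}$. Apply \eqref{eq:rKT} to $(\Hbar_0,\Hbar_n,\Ebar)$ and to $(\Hbar_n,\Hbar_0,\Ebar)$. We obtain
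\begin{equation}\label{eq:interlace}
\frac{\hd_{j-1}(n)}{\delta_{j-1}(n)}\leq4\frac{\hd_j(n)}{\delta_j(n)},\qquad
\frac{\hd_{j+1}(n)}{\delta_j(n)}\leq4\frac{\hd_j(n)}{\delta_{j-1}(n)}.
\end{equation}
Let $a$ and $b$ be the first and last indices at which $\lambda_i$ is maximal.

If $\lambda_k>\lambda_{k-1}$, then $1\leq k\leq a$, and \eqref{eq:song} gives $\hl_{a-1}<\hl_a=\hl_{a+1}=\lambda_a$. By \eqref{eq:break}, $\hd_a(n)\lesssim\lambda_a^n\lesssim\delta_a(n)$. The first inequality in \eqref{eq:interlace} carries this bound down to $k$.

If $\lambda_k<\lambda_{k-1}$, then $b+1\leq k\leq d$ and $\lambda_b=\hl_b=\hl_{b+1}>\hl_{b+2}$. So $\hd_{b+1}(n)\lesssim\delta_b(n)$, and the second inequality in \eqref{eq:interlace} carries this bound up to $k$.
\end{proof}

\subsection{Varieties with trivial Albanese variety}

In this subsection, $X$ is smooth and its Albanese variety is trivial.

\begin{proposition}\label{prop:linear}
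There is $C>0$ such that $\hd_1(n+1)\leq\hd_1(n)+C\delta_1(n)$ for all $n\geq1$. In particular, $\hd_1(n)\lesssim\sum_{j=1}^n\delta_1(j)$.
\end{proposition}

On $\bP^d$, this is essentially Gelfond's inequality for the factors of a polynomial. The next lemma is the substitute on $X$. Its proof at finite places adapts the compactness argument of Boucksom--Favre--Jonsson \cite{BFJ16}.

The group $\Pic(X)$ is finitely generated, and its numerically trivial elements are torsion. Fix generators $N_1,\dots,N_\rho$. Extend them to line bundles $\Nbar_i$, smoothly metrized in Setting (N), on a normal model $\cX$ that also carries $\Hbar$. For $a\in\bZ^\rho$, put $\Nbar_a\coloneqq\sum a_i\Nbar_i$ and $|a|\coloneqq1+\max|a_i|$. Given sections $s_0,\dots,s_d$ of $N_a$, not all zero, let $\varphi_v$ be the logarithm of the norm of $(s_0,\dots,s_d)$ at $v$. Here we use the maximum norm at finite places and the Euclidean norm at infinite places.

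\begin{lemma}\label{lem:submean}
There are constants $C_v\geq0$, zero for almost all $v$ and independent of $a$ and the $s_i$, such that
\[
(H^d)\sup\varphi_v\leq\int\varphi_v\,c_1(\Hbar)_v^d+C_v|a|.
\]
\end{lemma}

\begin{proof}
The measure $c_1(\Hbar)_v^d$ is positive, of mass $(H^d)$. If $v$ is infinite, the measure is smooth, and $\varphi_v/|a|$ is $\omega$-plurisubharmonic for a fixed K\"ahler form $\omega$. The $\omega$-plurisubharmonic functions with supremum $0$ on a connected compact manifold are bounded in $L^1$ \cite{GZ05}. This settles the infinite places.

Let $v$ be finite, with uniformizer $\varpi$. Each component $G$ of $\cX_v$ defines a point of $X_v^{\mathrm{an}}$. At this point, $-\log\|s\|_v$ equals $\ord_G(s)/\ord_G(\varpi)$ times a constant depending only on $v$. The measure is supported on these points, and $\varphi_v$ attains its supremum at one of them, since $\cX$ is normal. For almost all $v$ there is only one component, and we take $C_v=0$. For the other $v$, it suffices to show that the ratios $\ord_G(s)/\ord_G(\varpi)$ differ by $O(|a|)$ as $G$ varies, uniformly in the nonzero section $s$ of $N_a$.

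Take a regular projective alteration $\cX'\to\cX$ \cite{dJ96}. Let $\sum m_iG_i$ be a connected component of the divisor $\cX'_v$. It surjects onto $\cX_v$. Indeed, it lies over a point of the Stein factorization of $\cX'$ over the base, and $\cX'$ surjects onto the corresponding base change of $\cX$, which is irreducible. The ratio for $G$ equals the ratio for any $G_i$ dominating $G$. So we may work with $c_i\coloneqq\ord_{G_i}(s)$ and $D\coloneqq\sum c_iG_i$.

Fix an ample line bundle $\mathcal L$ on $\cX'$, and let $\langle\,\cdot\,,G_j\rangle$ be the degree on $G_j$ against $\mathcal L^{d-1}$. Near $\bigcup G_j$, the divisor $\dv(s)-D$ is effective and contains no $G_j$. Hence
\[
\langle D,G_j\rangle\leq\langle\Nbar_a,G_j\rangle\lesssim|a|.
\]
As $\sum_jm_j\langle D,G_j\rangle=0$, it follows that $|\langle D,G_j\rangle|\lesssim|a|$ for all $j$.

The symmetric matrix $(\langle G_i,G_j\rangle)$ annihilates $(m_i)$. Its off-diagonal entries are nonnegative, and positive when $G_i$ meets $G_j$. By connectedness, its kernel is the line spanned by $(m_i)$. Therefore $c_i/m_i-c_j/m_j=O(|a|)$.
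\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
Write $p\circ f^n=[s_0:\dots:s_d]$, where the $s_i$ are sections of some $N_a$ with no common divisor. Then $(N_a\cdot H^{d-1})=\delta_1(n)$. The degree bounds the norm on the pseudo-effective cone, so we can choose $a$ with $|a|\lesssim\delta_1(n)$. Put $S\coloneqq(H^d)\sum_v\sup\varphi_v$, a finite sum.

Let $x_i$ be the sections of $H$ defining $p$. On $Y_n$ we have $\pi_0^*s_i=\sigma\cdot\pi_n^*x_i$, where $\sigma$ is a section of $\pi_0^*N_a-H_n$ whose divisor is effective and $\pi_0$-exceptional. For the metrics of $\pi_0^*\Nbar_a-\Hbar_n+\Ebar$, we have $\log\|\sigma\|_v=\varphi_v\circ\pi_0$. The projection formula gives $(\Hbar_0^d\cdot\dv\sigma)=0$. By \ref{I4} and Lemma~\ref{lem:submean},
\[
\hd_1(n)=\bigl((\Nbar_a+\Ebar)\cdot\Hbar^d\bigr)+\sum_v\int\varphi_v\,c_1(\Hbar)_v^d\geq S-O(|a|).
\]
Now pull $\sigma$ back by the shift $Y_{n+1}\to Y_n$. Its divisor is still effective, so \ref{I4} gives
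\[
\hd_1(n+1)\leq\bigl((\pi_1^*\Nbar_a+\Ebar)\cdot\Hbar_0^d\bigr)+\sum_v\int\varphi_v\circ\pi_1\,c_1(\Hbar_0)_v^d\leq S+O(|a|).
\]
Subtracting the two estimates proves the proposition.
\end{proof}

\section{A gap for arithmetic degrees in zero entropy}\label{sec:gap}

This section proves the following bound.

\begin{theorem}\label{thm:gap}
Suppose that $K$ has characteristic zero and that $\lambda_1(f)=1$. Then either $\hd_1(n)\lesssim n^{2d-1}$, or $X_{\Kbar}$ is birational to an abelian variety isogenous to the $d$-th power of an elliptic curve.
\end{theorem}

Most of the work is geometric. In \S\ref{subsec:albanese} and \S\ref{subsec:fibers}, $X$ is a smooth complex projective variety of dimension $d$, and $f$ is a birational self-map with $\lambda_1(f)=1$. The bundle $H$ is ample and globally generated.

\subsection{The Albanese map}\label{subsec:albanese}

An automorphism is \emph{wild} if it preserves no nonempty proper closed subset. We use the criterion of Reichstein--Rogalski--Zhang \cite[Theorem~7.2]{RRZ06}: an automorphism $x\mapsto Mx+b$ of an abelian variety $A$ is wild if and only if $M$ is unipotent and $\bZ b$ is Zariski dense in $A/(M-1)A$. The first part of the next lemma is standard; compare \cite{CLO22}.

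\begin{lemma}\label{lem:albanese}
Suppose that $f$ has no nonconstant invariant rational function.
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item The Albanese map $\alpha\colon X\to A$ is surjective with connected fibers. Some iterate of $f$ induces a wild automorphism $g$ of $A$.
\item There is a connected finite Galois \'etale cover $\widetilde X\to X$ whose Albanese map has general fiber $F$ with $q(F)=0$. Some iterate of $f$ lifts to a birational map of $\widetilde X$ that commutes with the deck group and has no nonconstant invariant rational function.
\end{enumerate}
\end{lemma}

\begin{proof}
The hypothesis passes to iterates, by taking symmetric functions of $\phi,\phi\circ f,\dots,\phi\circ f^{m-1}$. It passes to birational lifts on finite covers, by taking coefficients of minimal polynomials. Such lifts have the same degree growth, as one sees by pulling back $H$.

(1) Let $g(x)=Mx+b$ be the automorphism of $A$ induced by $f$. Suppose that $g^*\omega=\mu\omega$ for a nonzero holomorphic $1$-form $\omega$. The form $\theta\coloneqq\alpha^*(i\omega\wedge\overline\omega)$ is semipositive and nonzero, and $|\mu|^{2n}(\theta\cdot H^{d-1})\lesssim\delta_1(n)$. Thus $|\mu|\leq1$. By Kronecker's theorem, $M$ is unipotent after iteration.

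If $\bZ b$ were not dense in $A/(M-1)A$, the quotient by its closure would give a nonconstant $f$-invariant morphism from $X$ to an abelian variety. This is excluded, so $g$ is wild. The invariant closed set $\alpha(X)$ is therefore $A$.

Let $X\to A'\to A$ be the Stein factorization. The field $\bC(A')$ is the algebraic closure of $\bC(A)$ in $\bC(X)$, so $g$ lifts to an automorphism of $A'$. The branch locus of $A'\to A$ is then $g$-invariant, hence empty. So $A'$ is an abelian variety, and $A'=A$ by the universal property.

(2) Finite \'etale covers are birational invariants of $X$, and there are finitely many of each degree. Hence an iterate of $f$ lifts to any given cover. By (1), all connected covers have irregularity at most $d$. Choose $\widetilde X$ of maximal irregularity; we may take it Galois. A lift normalizes the finite deck group, so a power of the lift commutes with it.

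Let $\alpha$, $A$ and $g$ now refer to $\widetilde X$. Consider the local system $\mathbb V\coloneqq R^1\alpha_*\bQ$ on the open set over which $\alpha$ is smooth. The lift sends a general fiber birationally onto a fiber, so $g^*\mathbb V\simeq\mathbb V$ on a dense Zariski open set. The prime divisors of $A$ around which $\mathbb V$ has nontrivial monodromy thus form a finite $g$-invariant set. This set is empty, since $g$ is wild. So the monodromy factors through the abelian group $\pi_1(A)$. The identity component of its Zariski closure is semisimple \cite[Corollaire~4.2.9]{Del71}, and hence the monodromy is finite.

Choose a connected finite \'etale cover $A''\to A$ that trivializes the monodromy, and put $X''\coloneqq\widetilde X\times_AA''$. By the global invariant cycle theorem \cite[Th\'eor\`eme~4.1.1]{Del71}, the map $H^1(X'',\bQ)\to H^1(F,\bQ)$ is surjective. Its kernel contains $H^1(A'',\bQ)$. Thus $q(X'')\geq q(\widetilde X)+q(F)$, and maximality gives $q(F)=0$.
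\end{proof}

\subsection{Degree growth over an abelian variety}\label{subsec:fibers}

The next statement is a relative, geometric form of Proposition~\ref{prop:linear}.

\begin{proposition}\label{prop:relative}
Let $\alpha\colon X\to A$ be a surjective morphism with connected fibers onto an abelian variety of dimension $e$, where $0<e<d$. Suppose that $\alpha\circ f=g\circ\alpha$ for an automorphism $g$ with unipotent linear part. If the general fiber of $\alpha$ has irregularity zero, then $\delta_1(n)\lesssim n^{2d-3}$.
\end{proposition}

\begin{proof}
Put $r\coloneqq d-e$. Fix a very ample divisor $T$ on $A$, and put $T_j\coloneqq(g^j)^*T$ for $j\in\bZ$. We use the same letters for pullbacks by $\alpha\circ\pi_0$. Let $X'$ be a projective resolution of the graph of $f$. It carries $H_0$, $H_1$ and the morphism $\beta\coloneqq\alpha\circ\pi_0$. Fix a very ample divisor $L$ on $X'$, a dense open set $U\subset A$ over which $\beta$ is smooth, and a fiber $F$ of $\beta$ over $U$. Then $q(F)=0$.

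Define a linear map
\[
\Phi\colon N^1(X')_\bQ\longrightarrow N^1(A)_\bQ,\qquad\Phi(D)\coloneqq\beta_*\bigl(D\cdot(H_0^r-H_1^r)\bigr).
\]
It vanishes on pullbacks from $A$, since $(H_0^r\cdot F)=(H_1^r\cdot F)$. For dimension reasons, it also vanishes on prime divisors whose image in $A$ has codimension at least two.

\begin{claim}\label{claim:mobile}
If $D$ moves in a linear system without fixed component, then $\|\Phi(D)\|\lesssim(D\cdot L^{r-1}\cdot F)$, uniformly in $D$.
\end{claim}

\noindent\emph{Proof of the claim.}
Put $\langle D,D'\rangle\coloneqq(D\cdot D'\cdot L^{r-1}\cdot T^{e-1})$. Let $G_1,\dots,G_l$ be the prime divisors contained in $\beta^{-1}(A\setminus U)$. Define
\[
\Psi(D)\coloneqq\bigl(D|_F,\langle D,G_1\rangle,\dots,\langle D,G_l\rangle\bigr)\in H^2(F,\bQ)\oplus\bQ^l.
\]
For $D$ as in the claim, $D|_F$ is pseudo-effective, so its norm is bounded by a multiple of its degree. Choose $c$ such that every $cT-G_i$ is linearly equivalent to an effective divisor. Since $D$ has no fixed component,
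\[
0\leq\langle D,G_i\rangle\leq c\langle D,T\rangle\lesssim(D\cdot L^{r-1}\cdot F).
\]
So $\|\Psi(D)\|\lesssim(D\cdot L^{r-1}\cdot F)$. It remains to show that $\ker\Psi\subset\ker\Phi$.

Let $\Psi(D)=0$. Since $q(F)=0$, a multiple of $D$ is trivial on every fiber over $U$, and hence is a pullback over $U$. Thus $D\sim_\bQ\beta^*N+G$, with $G$ in the span of the $G_i$. We have $\langle\beta^*N,G_i\rangle=0$, because $\dim\beta(G_i)<e$. Therefore $\langle G,G\rangle=0$.

Cut $X'$ by $e-1$ general members of $\beta^*|T|$ and $r-1$ general members of $|L|$. This gives a smooth surface fibered over a curve, with connected fibers. The restriction of $G$ to it is vertical with square zero. By Zariski's lemma, it is a combination of whole fibers. So, for each prime divisor $S\subset A$, the coefficients of $G$ along the divisors dominating $S$ are proportional to those of $\beta^*S$. Hence $G$ is a pullback from $A$, up to divisors lying over codimension at least two. This gives $\Phi(D)=0$.\hfill$\blacksquare$

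\medskip
Let $D_m$ be the pushforward of $H_m$ to $X'$, for $m\geq1$. It moves without fixed component. Lemma~\ref{lem:hu} applies to the $r$-linear form given by intersection with $T^e$, with $\eta_j=H_j$, because $T^e$ is numerically $g$-invariant. As $H_0$ is big on $X'$, Claim~\ref{claim:mobile} gives
\begin{equation}\label{eq:phi}
\|\Phi(D_m)\|\lesssim(H_m\cdot H_0^{r-1}\cdot T^e)\lesssim m^{2r-2}.
\end{equation}
The linear part of $g$ is a unipotent matrix of size $e$. So, for $N\in N^1(A)_\bQ$ and $j\geq0$,
\begin{equation}\label{eq:base}
|(N\cdot T_{-j}^{e-1})|\lesssim\|N\|\,(T\cdot T_{-j}^{e-1})=\|N\|\,(T_j\cdot T^{e-1})\lesssim\|N\|\,(j+1)^{2e-2}.
\end{equation}
Write $H_0^r=H_n^r+\sum_{j=0}^{n-1}(H_j^r-H_{j+1}^r)$, and shift each term back to index zero. By \eqref{eq:phi} and \eqref{eq:base},
\begin{align*}
(H_n\cdot H_0^r\cdot T^{e-1})&=\bigl(\alpha_*(H^{r+1})\cdot T_{-n}^{e-1}\bigr)+\sum_{j=0}^{n-1}\bigl(\Phi(D_{n-j})\cdot T_{-j}^{e-1}\bigr)\\
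&\lesssim n^{2e-2}+n\cdot n^{2r-2}\cdot n^{2e-2}\lesssim n^{2d-3}.
\end{align*}

Finally, for $0\leq i\leq e-2$, let $\sB$ be intersection with $H_0^{d-2-i}\cdot T^i$. Then $\sB(T,T)>0$. Applying \eqref{eq:rKT} to $(T,H_n,H_0)$ gives
\[
(H_n\cdot H_0^{d-1-i}\cdot T^i)\lesssim(H_n\cdot H_0^{d-2-i}\cdot T^{i+1}).
\]
Hence $\delta_1(n)\lesssim(H_n\cdot H_0^r\cdot T^{e-1})\lesssim n^{2d-3}$.
\end{proof}

\begin{proposition}\label{prop:geometric-gap}
Suppose that $q(X)>0$ and that $f$ has no nonconstant invariant rational function. Then either $\delta_1(n)\lesssim n^{2d-3}$, or $X$ is birational to an abelian variety isogenous to the $d$-th power of an elliptic curve.
\end{proposition}

\begin{proof}
Take $\widetilde X$ and a lift $\widetilde f$ of an iterate as in Lemma~\ref{lem:albanese}(2). We may assume that $\widetilde f$ acts unipotently on $H^0(\widetilde X,\Omega^1)$. If $q(\widetilde X)<d$, apply Proposition~\ref{prop:relative} to the Albanese map of $\widetilde X$.

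Otherwise that map is birational, by Lemma~\ref{lem:albanese}(1). Then $\delta_1(n)\lesssim n^{2m-2}$, where $m$ is the largest size of a Jordan block of $\widetilde f^*$ on $H^0(\widetilde X,\Omega^1)$. If $m<d$, we are done.

Let $m=d$. A matrix of finite order that commutes with a single Jordan block is scalar. So the deck group acts by scalars on $H^0(\widetilde X,\Omega^1)$. It fixes the nonzero forms coming from $X$, and hence acts trivially. Thus $q(X)=d$, and $X$ is birational to its Albanese variety $A$.

The linear part $M$ of the induced automorphism of $A$ is a single unipotent Jordan block. So the quotients $(M-1)^iA/(M-1)^{i+1}A$, for $0\leq i<d$, are elliptic curves, and $M-1$ induces isogenies between consecutive ones. Poincar\'e's reducibility theorem finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gap}}

We may extend $K$ and replace $X$ by any smooth projective birational model.

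Suppose first that $f$ has a nonconstant invariant rational function over $\Kbar$. We may assume that it is a $K$-morphism $\phi\colon X\to\bP^1$. The nef class $\Tbar\coloneqq\phi^*\overline{\cO(1)}+\Ebar$ satisfies $\pi_j^*\Tbar=\pi_0^*\Tbar$ for all $j$. Also $\Ebar\preceq\Tbar\preceq C\Hbar$ for some $C$. By \eqref{eq:adjacent}, \ref{I2} and \eqref{eq:song}, Lemma~\ref{lem:hu} applies to intersection with $\Tbar$, with $r=d$ and $\eta_j=\Hbar_j$. Moreover, $(\Tbar^2\cdot\Hbar^{d-1})\geq(T\cdot H^{d-1})>0$. So \eqref{eq:rKT}, applied to $(\Tbar,\Hbar_n,\Hbar_0)$, gives
\[
\hd_1(n)\lesssim(\Tbar\cdot\Hbar_n\cdot\Hbar_0^{d-1})\lesssim n^{2d-2}.
\]

Suppose next that the Albanese variety of $X$ is trivial. Lemma~\ref{lem:hu}, applied to the ordinary intersection form, gives $\delta_1(n)\lesssim n^{2d-2}$. Proposition~\ref{prop:linear} then gives $\hd_1(n)\lesssim n^{2d-1}$.

In the remaining case, descend $(X_{\Kbar},f)$ to a countable algebraically closed field, and embed this field in $\bC$. The hypotheses and conclusions of Proposition~\ref{prop:geometric-gap} are insensitive to extensions of algebraically closed fields. So either $X_{\Kbar}$ is birational to an abelian variety of the stated kind, or $\delta_1(n)\lesssim n^{2d-3}$. In the latter case, Proposition~\ref{prop:recursion} gives
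\[
\hd_1(n)\lesssim\Bigl(\sum_{j=1}^nj^{\,d-3/2}\Bigr)^2\lesssim n^{2d-1}.
\]
This proves the theorem.\qed

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:exact} and \ref{thm:subvarieties}}\label{sec:proofs}

We return to Settings (N) and (F). In this section, $\Hbar_0$ and $\Hbar_n$ are viewed on the closure $\Gamma$ of the graph of $f^n$.

\subsection{Upper bound}

The following estimate refines \cite[Theorem~4.1]{HS26}. It is proved by reduction to the diagonal, a device familiar from arithmetic B\'ezout theorems; compare \cite{BGS94}. The cutting step is that of \cite[Lemma~4.3]{HS26}.

\begin{proposition}\label{prop:upper}
Let $V\subset X_{\Kbar}$ be a subvariety of dimension $m$, not contained in $I(f^n)$, with strict transform $V'\subset\Gamma$. For $1\leq k\leq\min\{m+1,d\}$,
\[
(\Hbar_n^k\cdot\Hbar_0^{m+1-k}\cdot V')\leq\binom d{m+1}\delta_k(n)\,h(V)+\binom dm\hd_k(n)\deg V.
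\]
\end{proposition}

\begin{proof}
Extend $K$ so that $V$ is defined over it. On $\Gamma\times V$, let $\Hbar'$ be the pullback of $\Hbar$ from $V$. Let $x_i$ and $y_i$ be the coordinates of $\bP^d$, pulled back by $p\circ\pi_0$ from the first factor and by $p$ from the second. We may assume that $y_0\neq0$. The sections
\[
s_i\coloneqq x_iy_0-x_0y_i\qquad(1\leq i\leq d)
\]
are small for $\Hbar_0+\Hbar'$. At infinite places this is the Cauchy--Schwarz inequality.

Away from $I(f^n)$ and from $y_0=0$, the common zero locus of the $s_i$ is $\{p(x)=p(y)\}$, which is quasi-finite over $V$. So the diagonal copy $W$ of $V'$ is an irreducible component of this zero locus, of codimension $d$.

Put $Z_0\coloneqq\Gamma\times V$. Let $Z_i$ be an irreducible component of $Z_{i-1}\cap\{s_i=0\}$ containing $W$. Then $Z_d=W$, so each step lowers the dimension by exactly one. Applying \ref{I4} at each step, we get
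\[
(\Hbar_n^k\cdot\Hbar_0^{m+1-k}\cdot V')\leq\bigl(\Hbar_n^k\cdot\Hbar_0^{m+1-k}\cdot(\Hbar_0+\Hbar')^d\bigr)_{\Gamma\times V}.
\]
Expand the right side. By the projection formula, only the terms with $m+1$ or $m$ factors $\Hbar'$ survive. These are the two terms of the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subvarieties}]
Take $m=k-1$ in Proposition~\ref{prop:upper}. The left side is then $h(f^n_*V)$. The last assertion of the theorem is Proposition~\ref{prop:nonneutral}.
\end{proof}

For points, we obtain
\begin{equation}\label{eq:points}
h(f^n(P))\leq d\,\delta_1(n)\,h(P)+\hd_1(n).
\end{equation}

\subsection{Lower bound}

We need many points of $X_f(\Kbar)$ of prescribed height. They come from Amerik's argument \cite{Ame11}.

\begin{lemma}\label{lem:disc}
There exist a valuation ring $R$ of $\Kbar$, a point $a\in R^d$, and an element $t\in K$ of positive Weil height, such that $p(X_f(\Kbar))$ contains $a+tR^d\subset\bA^d(\Kbar)$.
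\end{lemma}

\begin{proof}
Choose dense open sets $U'\subset U\subset X$ such that $p\colon U\to\bA^d$ is \'etale and $f\colon U'\to U$ is a morphism. Let $t_0=2$ in Setting (N), and let $t_0\in K$ be nonconstant in Setting (F). Spread these data out over a finitely generated subring $S\subset K$ containing $t_0$. We may assume that the fibers are geometrically integral and that $f$ is dominant on each of them.

Take a maximal ideal $\mathfrak m$ of $S$, and put $t\coloneqq t_0^{\#(S/\mathfrak m)}-t_0\in\mathfrak m$. This element has positive height. Hrushovski's theorem \cite[Theorem~0.1]{Var18} says that, on a geometrically irreducible variety over a finite field, an irreducible correspondence dominating both factors meets the graph of every high power of Frobenius. So there is a geometric point $x$ of $U'_{\mathfrak m}$ such that $f(x)$ is a Frobenius conjugate of $x$. The whole orbit of $x$ then stays in $U'_{\mathfrak m}$.

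Let $R$ be a valuation ring of $\Kbar$ dominating $S_{\mathfrak m}$. It is henselian, with algebraically closed residue field. Every $R$-point of $U$ that reduces to $x$ lies in $X_f(\Kbar)$. By Hensel's lemma, $p$ maps these points onto the residue class of $p(x)$. Any point $a$ of this class has the required property.
\end{proof}

Roots of unity were used to test the height of a map in \cite{KS07}. Complete intersection curves were used to produce large height growth in \cite{MX24}. We use both devices, with constants that are uniform in $n$.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Denote the supremum by $\Sigma$. The upper bound follows from \eqref{eq:points}. For the lower bound, take $a$ and $t$ as in Lemma~\ref{lem:disc}. Let $\mu\subset R$ be the infinite group of roots of unity. Put $\gamma\coloneqq\delta_1(n)/(H^d)$.

\emph{Step 1.} Put $\Nbar\coloneqq\Hbar_n+\gamma\Hbar_0$. The Khovanskii--Teissier inequalities give $\delta_k(n)\leq\gamma^k(H^d)$. Hence
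\[
(\Nbar^d\cdot\Ebar)\leq(2\gamma)^d(H^d),\qquad(\Nbar^{d+1})>(d+1)\gamma^d\,\hd_1(n).
\]
By \ref{I3}, $\Nbar-b\Ebar$ is big for every positive rational $b\leq\hd_1(n)/(2^d(H^d))$. So $h(f^n(P))+\gamma h(P)\geq b$ on a dense open set. The points of $X_f(\Kbar)$ above $a+t\mu^d$ are Zariski dense and have bounded height. Therefore, for $\tau$ large independently of $n$,
\begin{equation}\label{eq:step1}
\Sigma\geq c\,\hd_1(n)-C\delta_1(n),
\end{equation}
with constants $c,C>0$.

\emph{Step 2.} For $\zeta,\zeta'\in\mu^d$, let $\Lambda$ be the line through $a+t\zeta$ with direction $\zeta'$. These lines have bounded height and are Zariski dense in the Grassmannian. The set $I(f^n)$ has codimension at least two. By Bertini's theorem, we can choose $\Lambda$ so that $Z\coloneqq p^{-1}(\Lambda)$ is irreducible, generically reduced, and disjoint from $I(f^n)$. Then
\[
\deg Z=(H^d),\qquad h(Z)\lesssim1,\qquad(H_n\cdot Z)=\delta_1(n).
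\]
By Proposition~\ref{prop:upper} and \eqref{eq:lower}, the number $J\coloneqq(\Hbar_n\cdot\Hbar_0\cdot Z)$ satisfies $J\lesssim\hd_1(n)$.

Choose a rational $b>J/(H^d)$ with $b\lesssim\hd_1(n)$, and put $\Lbar\coloneqq\Hbar_n+b\Ebar$. Then
\[
(\Lbar^2\cdot Z)\geq2b\,\delta_1(n)>\gamma J+b\,\delta_1(n)=2\bigl(\Lbar\cdot\tfrac\gamma2\Hbar_0\cdot Z\bigr).
\]
By \ref{I3}, $h(f^n(P))\geq\frac\gamma2h(P)-b$ for all but finitely many $P\in Z(\Kbar)$.

For each $m\geq1$, infinitely many points of $Z\cap X_f(\Kbar)$ lie above the points $a+t\zeta+t^m\xi\zeta'$, with $\xi\in\mu$. Their heights are $\kappa m+O(1)$, where $\kappa>0$ is the height of $t$. The error is independent of $m,\xi,\zeta,\zeta'$. For $\tau$ large independently of $n$, we can choose $m$ so that these heights lie in $[\tau/2,\tau]$. After adjusting $c$ and $C$, we get
\begin{equation}\label{eq:step2}
\Sigma\geq c\,\tau\delta_1(n)-C\hd_1(n).
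\end{equation}

\emph{Step 3.} Multiply \eqref{eq:step1} by $2C/c$ and add \eqref{eq:step2}. This gives
\[
(1+2C/c)\,\Sigma\geq C\hd_1(n)+(c\tau-2C^2/c)\,\delta_1(n).
\]
For $\tau\geq4C^2/c^2$, this is the required lower bound.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By \eqref{eq:points}, the inequality \eqref{eq:main} holds whenever $\hd_1(n)\lesssim R_n$. In cases (1), (2) and (3), this is Proposition~\ref{prop:recursion}, Proposition~\ref{prop:linear} and Theorem~\ref{thm:gap}, respectively. The following three examples prove the last assertion of the theorem. The first two are standard.

Let $\cE/\bQ$ be the elliptic curve $v^2=u^3-2u$, which has good reduction at all odd primes. The point $a=(2,2)$ has infinite order, since $u(2a)=9/4$ is not an integer.

\begin{example}\label{ex:abelian}
On $\cE^d$, let $f(x)=(x_1+a,x_2+x_1,\dots,x_d+x_{d-1})$. Then $\delta_1(n)\asymp n^{2d-2}$. The $i$-th coordinate of $f^n(0)$ is $\binom nia$. So $h(f^n(0))\asymp n^{2d}$, which is the order of $R_n$ in (1).
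\end{example}

\begin{example}
On $\bP^d$, let $f(x)=(2x_1,x_1x_2,\dots,x_{d-1}x_d)$ in affine coordinates. Then $\delta_1(n)\asymp n^{d-1}$. The $i$-th coordinate of $f^n(1,\dots,1)$ is $2^{\binom ni}$. So the height has order $n^d$, which is the order of $R_n$ in (2). For $d=1$, this example also attains (3).
\end{example}

\begin{example}\label{ex:ruled}
Let $d\geq2$, and let $g$ be the map of Example~\ref{ex:abelian} on $\cE^{d-1}$. On the ruled variety $\cE^{d-1}\times\bP^1$, put
\[
f(x,y)\coloneqq\bigl(g(x),\,u(x_{d-1})\,y\bigr),\qquad P\coloneqq(g^{d-1}(0),1).
\]
The degrees of $f^n$ grow polynomially, so (3) applies. The last coordinate of $f^n(P)$ is
\[
y_n=\prod_{j=d-1}^{n+d-2}u(b_ja),\qquad b_j\coloneqq\binom j{d-1}.
\]

Suppose that $b_j$ is odd and that an odd prime $\ell$ divides the denominator of $u(b_ja)$. Then $a$ has odd order modulo $\ell$. So no multiple of $a$ reduces to the point $(0,0)$ of order two, and $\ell$ divides none of the numerators. Hence the denominator of $y_n$ is divisible by the product, over odd $b_j$, of the odd parts of the denominators of $u(b_ja)$.

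By Siegel's theorem \cite[Theorem~IX.3.1]{Sil09}, the places $2$ and $\infty$ contribute $o(b^2)$ to the height of $u(ba)$. So the odd part of its denominator has logarithm $\asymp b^2$ for large $b$. By Lucas's theorem, $b_j$ is odd whenever $j\equiv d-1\pmod{2^d}$. Summing $b_j^2\asymp j^{2d-2}$ over these $j$ gives $h(f^n(P))\gtrsim n^{2d-1}$. Thus (3) is attained.
\end{example}

This completes the proof of Theorem~\ref{thm:main}.\qed

\begin{remark}\label{rmk:open}
Four points are not settled here.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item The points that realize the supremum in Theorem~\ref{thm:exact} depend on $n$. Finding a single such point for every $f$ would answer the question of Matsuzawa and Xie \cite{MX24}, whether some point has arithmetic degree exactly $\lambda_1(f)$.
\item In Theorem~\ref{thm:main}(1) and (2), one can take $R_n=n^2\delta_1(n)$ and $R_n=n\delta_1(n)$, respectively, if $\delta_1(j)\lesssim\delta_1(n)$ for $j\leq n$. We do not know whether this condition always holds.
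\item Example~\ref{ex:ruled} has nontrivial Albanese variety. For $d\geq2$, we do not know whether the exponent $2d-1$ is attained when the Albanese variety is trivial, for instance on $\bP^d$.
\item Our proof of Theorem~\ref{thm:main}(3) uses resolution of singularities and Hodge theory. It does not cover positive characteristic.
\end{enumerate}
\end{remark}

\begin{thebibliography}{DGHLS22}

\bibitem[Ame11]{Ame11} E.~Amerik, \emph{Existence of non-preperiodic algebraic points for a rational self-map of infinite order}, Math. Res. Lett. \textbf{18} (2011), 251--256.

\bibitem[BFJ16]{BFJ16} S.~Boucksom, C.~Favre, and M.~Jonsson, \emph{Singular semipositive metrics in non-Archimedean geometry}, J. Algebraic Geom. \textbf{25} (2016), 77--139.

\bibitem[BGS94]{BGS94} J.-B.~Bost, H.~Gillet, and C.~Soul\'e, \emph{Heights of projective varieties and positive Green forms}, J. Amer. Math. Soc. \textbf{7} (1994), 903--1027.

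\bibitem[CLO22]{CLO22} J.~A.~Chen, H.-Y.~Lin, and K.~Oguiso, \emph{On the Kawaguchi--Silverman conjecture for birational automorphisms of irregular varieties}, preprint, 2022.

\bibitem[CLT09]{CLT09} A.~Chambert-Loir and A.~Thuillier, \emph{Mesures de Mahler et \'equidistribution logarithmique}, Ann. Inst. Fourier \textbf{59} (2009), 977--1014.

\bibitem[Del71]{Del71} P.~Deligne, \emph{Th\'eorie de Hodge, II}, Publ. Math. IH\'ES \textbf{40} (1971), 5--57.

\bibitem[DGHLS22]{DGHLS22} N.-B.~Dang, D.~Ghioca, F.~Hu, J.~Lesieutre, and M.~Satriano, \emph{Higher arithmetic degrees of dominant rational self-maps}, arXiv:1906.11188.

\bibitem[dJ96]{dJ96} A.~J.~de~Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES \textbf{83} (1996), 51--93.

\bibitem[GZ05]{GZ05} V.~Guedj and A.~Zeriahi, \emph{Intrinsic capacities on compact K\"ahler manifolds}, J. Geom. Anal. \textbf{15} (2005), 607--639.

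\bibitem[HJ26]{HJ26} F.~Hu and C.~Jiang, \emph{Uniform Tur\'an estimates and sharp bounds for degree and mixed orbit growth}, arXiv:2609.29877.

\bibitem[HS26]{HS26} F.~Hu and J.~Song, \emph{Height growth of rational self-maps}, arXiv:2610.33570.

\bibitem[Hu26]{Hu26} F.~Hu, \emph{Degree growth of rational and meromorphic self-maps}, arXiv:2610.18094.

\bibitem[KS07]{KS07} S.~Kawaguchi and J.~H.~Silverman, \emph{Canonical heights and the arithmetic complexity of morphisms on projective space}, arXiv:0706.2166.

\bibitem[KS16]{KS16} S.~Kawaguchi and J.~H.~Silverman, \emph{On the dynamical and arithmetic degrees of rational self-maps of algebraic varieties}, J. Reine Angew. Math. \textbf{713} (2016), 21--48.

\bibitem[Mat20]{Mat20} Y.~Matsuzawa, \emph{On upper bounds of arithmetic degrees}, Amer. J. Math. \textbf{142} (2020), 1797--1820.

\bibitem[MX24]{MX24} Y.~Matsuzawa and J.~Xie, \emph{Arithmetic degree and its application to Zariski dense orbit conjecture}, arXiv:2409.06160.

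\bibitem[RRZ06]{RRZ06} Z.~Reichstein, D.~Rogalski, and J.~J.~Zhang, \emph{Projectively simple rings}, Adv. Math. \textbf{203} (2006), 365--407.

\bibitem[Sil09]{Sil09} J.~H.~Silverman, \emph{The arithmetic of elliptic curves}, 2nd ed., Springer, 2009.

\bibitem[Sil14]{Sil14} J.~H.~Silverman, \emph{Dynamical degree, arithmetic entropy, and canonical heights for dominant rational self-maps of projective space}, Ergodic Theory Dynam. Systems \textbf{34} (2014), 647--678.

\bibitem[Son26]{Song26} J.~Song, \emph{A high-codimensional Yuan's inequality and its application to higher arithmetic degrees}, arXiv:2306.11591.

\bibitem[Tru20]{Tru20} T.~T.~Truong, \emph{Relative dynamical degrees of correspondences over a field of arbitrary characteristic}, J. Reine Angew. Math. \textbf{758} (2020), 139--182.

\bibitem[Var18]{Var18} Y.~Varshavsky, \emph{Intersection of a correspondence with a graph of Frobenius}, J. Algebraic Geom. \textbf{27} (2018), 1--20.

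\bibitem[Yua08]{Yuan08} X.~Yuan, \emph{Big line bundles over arithmetic varieties}, Invent. Math. \textbf{173} (2008), 603--649.

\bibitem[YZ17]{YZ17} X.~Yuan and S.-W.~Zhang, \emph{The arithmetic Hodge index theorem for adelic line bundles}, Math. Ann. \textbf{367} (2017), 1123--1171.

\end{thebibliography}

\end{document}
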